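\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{paralist}
\usepackage{a4wide}
\usepackage[unicode]{hyperref}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lb}{\Lambda_{\mathrm b}}
\newcommand{\Lw}{\Lambda_{\mathrm w}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\newtheorem*{define}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\title{Online Colored Bin Packing:\\ Three Colors Are Harder Than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Colored Bin Packing, items with sizes and colors are assigned one
by one to unit bins, and consecutive items in a bin must differ in color. The
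published bounds place the optimal asymptotic competitive ratio of
deterministic algorithms in $[2,3]$ for two colors and in $[2.5,3.5]$ for
three or more. They leave open whether the number of colors affects the ratio
at all.

We prove that it does. For two colors we give an algorithm that uses at most
$\frac{3+\sqrt5}{2}\cdot\OPT+5$ bins, so its asymptotic ratio is below
$2.619$. For three colors we show that no deterministic algorithm has an
asymptotic ratio below $37/14>2.642$.

Both results concern the free space above a large item. With two colors this
space can be used greedily, which yields a new lower bound on the offline
optimum. With three colors an adversary can force the algorithm to waste it.
\end{abstract}

\section{Introduction}

An instance of \textit{Online Colored Bin Packing} is a sequence of items,
each with a size in $[0,1]$ and a color. Every item has to be put on top of
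some bin before the next one is revealed. A bin holds items of total size at
most $1$, and an item may not lie directly on an item of its own color. We
want to use few bins. The case of two colors is called \textit{Black and White
Bin Packing}. As usual for this problem, an algorithm is compared with the
best packing that also respects the order of the sequence.

\medskip

\textbf{Previous results.}
The two-color problem is due to Balogh et al.~\cite{balogh13,balogh15}, whose
algorithm \textit{Pseudo} is $3$-competitive. It distributes the items among
pseudo bins of unlimited capacity and cuts each pseudo bin into real bins by
Next Fit. All Any Fit algorithms are $3$-competitive as well~\cite{bsv}. Chen,
Han, Bein and Ting~\cite{chen15} obtained the ratio $8/3$ when no item is
larger than $1/2$. We know of no published ratio below $3$ for arbitrary
sizes. D\'osa and Epstein~\cite{de} proved a lower bound of $2$.

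For three or more colors, D\'osa and Epstein~\cite{de} gave a $4$-competitive
algorithm. B\"ohm, Sgall and Vesel\'y~\cite{bsv} improved the ratio to $3.5$
and proved a lower bound of $2.5$; see also the joint journal
paper~\cite{journal}. When all sizes are zero, the optimal asymptotic ratio is
$1$ for two colors and $1.5$ for more colors~\cite{balogh15,de,bsv}. For
arbitrary sizes, however, the intervals $[2,3]$ and $[2.5,3.5]$ overlap.

\medskip

\textbf{Our results.}
Let $R_k$ be the infimum of the asymptotic competitive ratios of deterministic
algorithms for $k$ colors and arbitrary sizes. We show that
\[
R_2\le\frac{3+\sqrt5}{2}<\frac{37}{14}\le R_3 .
\]
This separates the two problems, although we determine neither ratio exactly.

Our first tool is a new lower bound on the optimum for two colors (see
Section~\ref{sec:prelim}). An online algorithm may put any items larger than
$1/2$ into bins of their own and add one later item to each such bin by Best
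Fit. We prove that the color discrepancy of the remaining sequence is still at
most $\OPT$.

With three colors, using the space above a large item can be a mistake. Our
adversary threatens a continuation that forces the algorithm to use this
space, and then presents a different one in which the space is needed.
Doing this twice gives the lower bound of $37/14$ (see Section~\ref{sec:lb}).

Our algorithm for two colors (see Section~\ref{sec:ub}) builds on Pseudo. It
keeps nearly empty pseudo bins available in both colors, and it stores
half-full bins in case the discrepancy grows later. Its asymptotic ratio is
below $8/3$, so it also improves on~\cite{chen15} for items of size at most
$1/2$.

\medskip

\textbf{Related work.}
Without colors, the optimal asymptotic ratio is between
$1.5427$~\cite{bbdelLB} and $1.5783$~\cite{bbdelUB}. Choosing sizes by a
binary search driven by the algorithm is a standard method for deterministic
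lower bounds, see e.g.~\cite{babel04}. We also use its version with a
multiplicative gap, introduced by Balogh et al.~\cite{bbdelCard}. Our lower
bound starts from the zero-size adversary of~\cite{bsv}, and it ends with a
variant of the construction of D\'osa and Epstein~\cite{de}, used in the same
way as in~\cite{bsv}. The part in between is new.

\section{Preliminaries and Offline Optimum}\label{sec:prelim}

\textbf{Definitions and notation.}
By $\OPT$ we denote the least number of bins in a packing that does not
reorder the items. An algorithm is \textit{asymptotically $r$-competitive} if
it always uses at most $r\cdot\OPT+o(\OPT)$ bins. The \textit{level} of a bin
is the total size of its items, its \textit{room} is one minus the level, and
its \textit{color} is that of its top item. We often use the same letter for
an item and its size.

The total size $V$ of the items is at most $\OPT$. The \textit{discrepancy}
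of a black and white sequence is the largest absolute difference between the
numbers of black and white items in a contiguous segment.

\medskip

\textbf{A lower bound on the optimum for two colors.}
To \textit{set aside} an item larger than $1/2$ means to put it into a new bin,
which is then \textit{waiting}. We consider algorithms that apply the
following rule to every item before they do anything else.

\begin{quote}
\textbf{Matching rule.} If the item fits into a waiting bin of the other
color, put it into the fullest such bin. This bin stops waiting and is never
used again.
\end{quote}

The items that are neither set aside nor packed by this rule form the
\textit{reduced sequence}.

\begin{lemma}\label{l:reduced}
For two colors, the reduced sequence has discrepancy at most $\OPT$,
regardless of which items larger than $1/2$ are set aside.
\end{lemma}

\begin{proof}
Fix an optimal packing and build it item by item alongside the algorithm. For
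a real $s$, let $u(s)$ be the number of waiting black bins of level at least
$s$. Let $o(s)$ be the number of black items of size at least $s$ that have
been set aside and are currently on top of their optimal bins. We show by
induction on time that $u(s)\le o(s)$ for all $s$.

Setting aside a black item raises both sides equally. The only other event
that can violate the inequality is that a white item $y$ covers, in the
optimal packing, a black item $z\ge s$ that has been set aside. Then $o(s)$
drops by one, and $z\le 1-y$. If some waiting black bin has its level in
$[s,1-y]$, the matching rule decreases $u(s)$ too. Otherwise $u(s)=u(s')$ for
$s'$ slightly larger than $1-y$. Since $o(s')$ does not change, we have
$u(s)=u(s')\le o(s')\le o(s)$ after the event.

Give each still empty optimal bin the color opposite to that of its future
first item. Let $o_{\mathrm b}$ and $o_{\mathrm w}$ count the black and white
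optimal bins, so that $o_{\mathrm b}+o_{\mathrm w}=\OPT$. Let $u_{\mathrm b}$
and $u_{\mathrm w}$ count the black and white waiting bins. We have shown that
$u_{\mathrm b}\le o_{\mathrm b}$, and symmetrically
$u_{\mathrm w}\le o_{\mathrm w}$. Hence
\[
0\le o_{\mathrm b}-u_{\mathrm b}+u_{\mathrm w}\le\OPT
\]
at all times. An item that is set aside or matched leaves the middle
expression unchanged. A black item of the reduced sequence increases it by
one, and a white one decreases it by one. The lemma follows.
\end{proof}

\begin{corollary}\label{c:extreme}
Let $\eta<1/2$. For two colors and sizes in $[0,\eta]\cup[1-\eta,1]$, there is
an online algorithm that uses at most $(1+1/(1-\eta))\cdot\OPT$ bins.
\end{corollary}

\begin{proof}
Set aside all items of size at least $1-\eta$ and run Pseudo on the reduced
sequence. The number of pseudo bins is at most its
discrepancy~\cite{balogh15}, thus at most $\OPT$. Apart from the last bin of
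each pseudo bin, every bin has level at least $1-\eta$.
\end{proof}

So the lower bound of $2$ from~\cite{de} is tight for two colors as the sizes
approach $0$ and $1$. In the next section we get a much larger bound from
items of this kind and a third color.

\section{Lower Bound for Three Colors}\label{sec:lb}

\begin{theorem}\label{thm:lb}
For three or more colors, every deterministic online algorithm has asymptotic
competitive ratio at least $37/14$. More precisely, for each $n\ge5$ it can be
forced to use at least $(37n-8)/14$ bins on an input with $\OPT\le n+5$.
\end{theorem}

Throughout the section we fix $n\ge5$, an algorithm $\ALG$ and an integer $N$
such that $\ALG$ uses at most $N$ bins on every input with $\OPT\le n+5$. The
colors are black, white and red.

The central gadget is a group of four items: a white item of size zero, a red
item of size about $1-\delta$, another white item of size zero, and a black
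item of size $\delta$. If the algorithm often puts the black item elsewhere
than on the red one, it is left with too many black bins. We then send
slightly larger black items. If it puts the black item on the red one, it
fills that bin and misses a chance to cover a white item. We then send very
small white items.

\subsection{Starting and Ending the Input}

Every item is either \textit{huge}, i.e., larger than $1/2$, or \textit{tiny}.
We certify $\OPT\le n+5$ by a \textit{reference packing} with $n$
\textit{main} bins and at most five \textit{spare} bins. Huge items always go
to main bins, and a main bin without a huge item is \textit{free}. We write
$g$ for the number of huge items sent so far.

Apart from those sent in Lemma~\ref{l:end}, the tiny items have size at most
$\zeta_0$, and their number is bounded by a function of $n$ and $N$. We fix
$\zeta_0>0$ so small that their total size is at most $4^{-(N+n+1)}$.

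The first lemma adapts the construction of~\cite{de,bsv}.

\begin{lemma}\label{l:end}
Suppose that all main bins have color $c$ and that a spare bin is still
unused. Let $\mathcal S$ be a set of bins of $\ALG$, each of which has color
$c$ or contains a huge item. Then $|\mathcal S|+n-g\le N$.
\end{lemma}

\begin{proof}
For $i=1,2,\dots$ we send a \textit{probe} of size $\gamma_i=4^{-i-1}$ and of
a fixed color other than $c$. If it is the first probe in some bin of
$\mathcal S$, we send an item of color $c$ and size zero, and the reference
packing puts both items into the spare bin. Otherwise we send an item of color
$c$ and size $1-2\gamma_i$, and both items go to a free main bin. We stop when
no main bin is free. This takes at most $|\mathcal S|+n\le N+n$ probes, so the
free main bin has level at most $\gamma_i$ and the two items fit.

When the item of size $1-2\gamma_i$ arrives, each bin of $\mathcal S$ has color
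$c$, or contains a huge item, or contains a probe of size at least
$4\gamma_i$. Thus the $n-g$ new huge items go to distinct bins outside
$\mathcal S$.
\end{proof}

We need two known tools. The first is the adaptive choice of sizes
from~\cite{bbdelCard}.

\begin{observation}\label{o:gap}
Let $T\in\mathbb N$, $F>1$ and $\zeta>0$. We can choose sizes for up to $T$
items, and declare each item \emph{upper} or \emph{lower} after it is packed,
so that in the end the following holds for some $s$. Lower items have size at
most $s$, upper items have size at least $Fs$, and all the sizes as well as
$s$ and $Fs$ lie in $[\zeta F^{-2^T},\zeta]$.
\end{observation}

\begin{proof}
Start with $(a,b)=(0,2^T)$. The next item has size $\zeta F^{-j}$, where
$j=(a+b)/2$. Set $a=j$ if it is upper and $b=j$ if it is lower. In the end let
$s=\zeta F^{-b}$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.1 and Lemma~3.2]{bsv}}]\label{thm:zero}
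For each $n\ge2$ there is an adversary that sends $O(n^2)$ items of size zero
and three colors and achieves the following against any online algorithm. For
some color $c$, the algorithm ends with at least $1.5n$ bins of color $c$,
while the input has a packing into $n$ bins that all have color $c$.
\end{theorem}

The bound on the length holds because this adversary runs $O(n)$ phases of
$O(n)$ items each. We need its $1.5n$ bins to be too full for the huge items
that come later.

\begin{define}
Let $M>1$. A situation is \emph{$M$-separated} if there are a color $c$, a
number $\rho\in(0,\zeta_0/M]$ and disjoint sets $\cA,\cD$ of bins of $\ALG$
such that
\begin{compactitem}
\item every main bin has color $c$ and room at least $M\rho$, and every free
main bin has level at most $\rho$,
\item every bin in $\cA$ has color $c$ and level at least $M\rho$, and
\item every bin in $\cD$ contains a huge item and has room at most $\rho$.
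\end{compactitem}
We put $k=g-|\cD|$ and call $y=N-n+k-|\cA|$ the \emph{slack}.
\end{define}

Lemma~\ref{l:end} with $\mathcal S=\cA\cup\cD$ shows that $y\ge0$, provided
that a spare bin is unused.

\begin{lemma}\label{l:start}
For every $M>1$ we can reach an $M$-separated situation with $g=k=0$ and
$|\cA|\ge1.5n$, using two spare bins.
\end{lemma}

\begin{proof}
We make repeated \textit{attempts}. An attempt begins with $2n+2$ triples
(black, white, red) of items of size zero. Then we run the adversary of
Theorem~\ref{thm:zero} from its beginning, ignoring all earlier items in the
bins of $\ALG$. We give its items positive sizes, by a single application of
Observation~\ref{o:gap} shared by all attempts. Here $T$ is $N+1$ times the
maximal length of a run, $F=MT$ and $\zeta=\zeta_0$. An item is declared upper
if it is put into a bin that contains no upper item. In that case we abort the
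attempt at once and start another.

In the reference packing, the upper items go to the first spare bin. The lower
items of one attempt form a prefix of an input from Theorem~\ref{thm:zero}, so
they can be distributed among the $n$ main bins. To join consecutive attempts,
the $j$-th of these $n+1$ bins takes one item of the $(2j-1)$-st triple, with a
color different from those of its neighbors in that bin. The other items of
size zero go to the second spare bin. This is valid, since deleting pairwise
non-adjacent items from the periodic sequence black, white, red, \dots\
creates no equal neighbors.

Each aborted attempt creates one more bin of $\ALG$ with an upper item, so one
of the first $N+1$ attempts is completed. All items of its run went to bins
with an upper item. Hence $\ALG$ has at least $1.5n$ bins of one color $c$ and
of level at least $MTs$. All main bins have color $c$ and level at most $Ts$.
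We take $\rho=Ts$ and $\cD=\emptyset$.
\end{proof}

\subsection{Decreasing the Slack}

\begin{lemma}\label{l:round}
For every $M'>1$ there is an $M>1$ with the following property. From an
$M$-separated situation with $g\le n/2$, $y<(n-2)/3$ and two unused spare bins,
we can use one spare bin to reach an $M'$-separated situation whose parameters
satisfy
\[
g'\le g+n/2,\qquad k'\le k+y,\qquad y'\le N-3n+k+3y+2 .
\]
\end{lemma}

\begin{proof}
Assume that the color $c$ is black. Put $\delta=M\rho/2$ and
$\eta=2^{n+1}\rho$, and take $M$ so large that
\begin{equation}\label{eq:scales}
\frac\delta2\,(2M')^{-2^n}>\eta .
\end{equation}
We send groups of four items. The $i$-th group is
\[
(\text{white},\,0),\qquad H_i=(\text{red},\,1-\delta_i-\rho),\qquad
(\text{white},\,0),\qquad P_i=(\text{black},\,\delta_i).
\]
The group is \textit{filled} if, right after it is packed, the bin of $H_i$
contains one of $P_1,\dots,P_i$. Otherwise it is \textit{open}. Let $m$ be the
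number of groups so far and $d$ the number of open ones. We stop as soon as
$2m+d\ge n-2$. Then
\[
n-2\le 2m+d\le n\qquad\text{and}\qquad (n-2)/3\le m\le n/2 .
\]

The sizes are $\delta_i=\delta+2\rho j_i$, where the integers $j_i\in(0,2^n)$
come from a binary search. After a filled group all later values are smaller,
and after an open group all later values are larger. Let $\delta_*$ be the
value that the search would use next. All these values lie in
$(\delta,\delta+\eta-2\rho]$, and any two differ by at least $2\rho$.

We first describe the packing of $\ALG$. Since $\delta_i+\rho<2\delta$, the
item $H_i$ fits into no bin of $\cA\cup\cD$, and its bin contains at most one
item $P_j$. If group $i$ is filled, this bin has room less than $\eta$. If the
group is open, the room is at most $\delta_i+\rho$, which is too little for any
later $P_j$ and for an item of size $\delta_*$. Consequently exactly $d$ of the
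items $P_j$ lie outside the bins of $H_1,\dots,H_m$.

We \textit{mark} these $d$ items, and also the items that were on top of the
bins of $\cA$ before the first group. All marked items are black, and none of
them is in a bin of $\cD$ or in the bin of some $H_i$. Let $q$ be the number of
marked items that are no longer on top. Each of them is directly followed by a
white item of some group, so $q\le2m$. That white item is on top, or it is
directly followed by one of the $d$ marked items $P_j$. Hence, outside $\cD$
and the bins of $H_1,\dots,H_m$, the algorithm has
\begin{compactitem}
\item at least $|\cA|+d-q$ black bins, and
\item at least $q-d$ white bins of level at least $\delta$.
\end{compactitem}

\medskip

\textit{The black continuation.}
Suppose that we now sent $2m$ black items of size $\delta_*$. In the reference
packing, we first give each $H_i$ its own free main bin, which is possible as
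$m\le n-g$. For an open group we put $P_i$ on $H_i$, and the two white items
into two further main bins. For a filled group we put the first white item
into a further main bin, and the second one together with $P_i$ into the new
spare bin. We need $3d+2(m-d)\le n$ main bins, so they can all be distinct.

Exactly $2m$ main bins are now white or red. Each has room for an item of size
$\delta_*$, because $\delta_*<\delta_i$ for filled groups and
$\delta_*<M\rho$. After they receive the new items, all main bins are black.

The algorithm can put the new items neither into $\cD$ nor into the bins of
$H_1,\dots,H_m$, and each of them creates one more black bin.
Lemma~\ref{l:end} gives
\[
(|\cA|+d-q+2m)+(|\cD|+m)+(n-g-m)\le N,
\]
that is, $2m+d-q\le y$. The numbers $m$, $d$ and $q$ do not depend on the
continuation. So, whatever we send next,
\begin{equation}\label{eq:threat}
d\le y\qquad\text{and}\qquad q-d\ge 2m-y\ge n-2-d-y .
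\end{equation}

\textit{The white continuation.}
What we really send is $n$ white items, with sizes given by
Observation~\ref{o:gap} for $T=n$, $F=2M'$ and $\zeta=\delta/2$. An item is
declared upper if its bin had level less than $\delta$ and there have been
fewer than $m$ upper items so far. By~\eqref{eq:scales}, all the sizes and the
threshold $s$ exceed $\eta$. Put $\rho'=2s$, and note that
$M'\rho'\le\delta/2$.

This time the reference packing puts the first white item of each group and
$H_i$ into a free main bin, and the other two items into the new spare bin.
Then no main bin is white, and each has room at least $\delta$. We give one of
the $n$ white items to each main bin, so that the upper ones go to bins with a
huge item. Now all main bins are white and have room at least $M'\rho'$. The
free ones have level at most $\rho+s\le\rho'$.

We claim that there are fewer than $m$ upper items. Otherwise we send $n-g-m$
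black items of size $1-\rho'$, one for each free main bin. The algorithm cannot
put them into $\cA$, into $\cD$, into the $m$ bins of the items $H_i$, or into
the $m$ bins of the upper white items. All these bins are distinct. It
therefore uses at least $|\cA|+|\cD|+2m+(n-g-m)=N-y+m>N$ bins, a
contradiction.

Thus each of the $n$ white items is upper or went to a bin of level at least
$\delta$. In both cases its bin has level at least $M'\rho'$. Let $\cA'$
consist of these $n$ bins and of the white bins counted above. Let $\cD'$
consist of $\cD$ and of the bins of $H_i$ for the filled groups. The bins of
$\cD'$ have room less than $\eta<\rho'$, so they received none of the $n$
items and are not in $\cA'$. The situation is $M'$-separated with $g'=g+m$ and
$k'=k+d\le k+y$. Finally, \eqref{eq:threat} gives
\[
y'\le N-n+(k+d)-(q-d+n)\le N-3n+k+2d+y+2\le N-3n+k+3y+2. \qedhere
\]
\end{proof}

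\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Write $N=2.5n+X$ and suppose that $X<(n-4)/7$. We apply Lemma~\ref{l:start}
and then Lemma~\ref{l:round} twice, choosing the values of $M$ backwards. This
uses four spare bins and leaves one for Lemma~\ref{l:end}.

At the start $g_0=k_0=0$ and $y_0\le X<(n-2)/3$. After the first application
we have $g_1\le n/2$, $k_1\le X$ and
\[
y_1\le 4X-n/2+2<(n-4)/14<(n-2)/3,
\]
so the lemma applies again. After the second application,
\[
y_2\le (X-n/2)+X+3(4X-n/2+2)+2=14X-2n+8<0 .
\]
This contradicts $y_2\ge0$. Hence $N\ge2.5n+(n-4)/7=(37n-8)/14$.
\end{proof}

\section{Algorithm for Black and White Bin Packing}\label{sec:ub}

Pseudo uses at most $D+2V$ bins, where $D$ is the number of pseudo bins. This
is tight only if its closed bins are half full on average and the last bins
of the pseudo bins are nearly empty. These two things can happen in either
order, and we treat the orders differently.

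If the nearly empty bins come first, we keep some of them in each color, so
that they absorb many of the medium-sized items. If the half-full bins come
first, we store them and use them when new pseudo bins are needed. We do not
know which color will be needed then, so we keep two accounts, one for each
possibility, and balance them.

\subsection{The Algorithm}

Let
\[
\varphi=\frac{1+\sqrt5}{2},\qquad \tau=2-\varphi\approx0.382,\qquad
\eps=\frac\tau2\approx0.191,\qquad \sigma=\tau-\frac\eps\varphi\approx0.264 .
\]
We use the identities $\varphi\tau=1-\tau$ and $\varphi(1-\tau)=1$ without
comment.

A \textit{slot} plays the role of a pseudo bin. It has a current bin of level
$\lambda$, a color, and a \textit{credit} $r\in[0,1/2]$. The bin may be empty;
if it is not, its color is that of the slot. A slot is either \textit{active}
or \textit{dormant}, and it is always of one of three kinds:
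\begin{compactitem}
\item \textit{low}, if $\lambda\le r<1/2$;
\item \textit{high}, if $1-\lambda\le r<1/2$ and $r>\sigma$;
\item \textit{heavy}, if $r=1/2$.
\end{compactitem}
The \textit{charge} of a slot is $h=\min\{r,\tau\}-\eps\in[-\eps,\eps]$. Let
$B$ and $W$ be the total charges of the active black and the active white
slots, and let $Z=B+W+\tau$.

To define the accounts, let $p(t)=\varphi\cdot\max\{t-\tau,0\}$ and
\[
e(t)=\frac{\min\{t,\tau\}}{2}+p(t),\qquad
f(t)=\begin{cases}
0&\text{for }0\le t\le\sigma,\\
\varphi(t-\sigma)&\text{for }\sigma\le t\le\tau,\\
\eps&\text{for }\tau\le t\le1/2,\\
p(t)&\text{for }1/2\le t\le1 .
\end{cases}
\]
The function $f$ is continuous, with slopes $0$ and $\varphi$. For $t\ge\tau$
we have $1-p(t)=\varphi(1-t)$. The \textit{potential} $\Phi$ of a slot is
$e(r)$ if it is low, $e(r)+p(\lambda)$ if it is high, and $f(\lambda)$ if it is
heavy.

Let $K$ be the number of bins that belong to no slot. These are the closed
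bins and the bins of the items set aside. With $V$ denoting the total size
packed so far, the accounts are
\begin{align*}
\Lb&=K+\#\{\text{dormant white slots}\}
 +\sum_{S\text{ active or black}}\Phi(S)-\varphi V,\\
\Lw&=K+\#\{\text{dormant black slots}\}
 +\sum_{S\text{ active or white}}\Phi(S)-\varphi V .
\end{align*}
Thus $\Lb$ expects the dormant black slots to be used again and pays in full
for the white ones.

We state the algorithm for a black item. For a white item, exchange the
colors, $B$ with $W$, and $\Lb$ with $\Lw$. To \textit{clean up} means the
following: if $Z\le-2$, delete all dormant slots and close their bins. A
\textit{fresh} slot is an active slot with an empty bin and credit $0$.
Initially there are no slots.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
{\bf Recycling Pseudo (RP)}, for a black item $x$:
\begin{compactenum}
\item If the matching rule packs $x$, stop. Otherwise, if $x>1-\tau$, set $x$
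aside and stop.
\item If there is no active white slot, obtain one as follows. If $Z\le-1$ and
there is a dormant white slot, make it active. Otherwise create a fresh white
slot and clean up.
\item Choose an active white slot $S$. If $x\le\sigma$ and $W\ge-\eps$, take
one of positive charge if possible. In all other cases take one of
non-positive charge if possible. Let $r$ be its credit, $\lambda$ its level and
$\mu=1-\lambda$ its room.
\item
\begin{compactenum}[(a)]
\item If $x\le\mu$, add $x$ to the bin of $S$. If $S$ was low, change its
credit to $\max\{r,\min\{\lambda+x,1/2\}\}$.
\item If $x>\mu$ and $S$ is low, set $x$ aside and change the credit of $S$ to
$1/2$.
\item If $x>\mu$, and $S$ is high or $S$ is heavy with $\mu\le\sigma$, close
the bin of $S$. Give $S$ a new bin containing $x$ and the credit
$\max\{r,\min\{x,1/2\}\}$.
\item If $x>\mu>\sigma$ and $S$ is heavy, we have a \textit{collision}. It is
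\textit{double} if $Z>0$ and $\Lb>\Lw$ at this moment, and \textit{simple}
otherwise. Make $S$ dormant with credit $\min\{\mu,1/2\}$. Put $x$ into a new
bin, which forms a heavy black slot $S'$. In a simple collision $S'$ is active.
In a double collision $S'$ is dormant, and we also create a fresh black slot.
Finally, clean up.
\end{compactenum}
\end{compactenum}
}}
\end{center}

In cases (a) and (c) the slot $S$ becomes black. In case (b) it stays white,
and $x>\mu>1/2$, so $x$ may be set aside. Every operation leaves each slot in
one of the three kinds. A dormant slot is either high with $\lambda=1-r$, or
heavy with $\lambda\le1-\tau$. In particular, its charge is positive.

\subsection{Competitiveness of the Algorithm}

\begin{theorem}\label{thm:ub}
On every black and white input, RP uses at most
$(1+\varphi)\cdot\OPT+5=\frac{3+\sqrt5}2\cdot\OPT+5$ bins.
\end{theorem}

Let $A$ be the number of bins, including the empty bins of slots, and let $D$
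be the number of active slots. We prove two bounds on $A$. The credits give a
bound that is good when some slot is dormant. The accounts give one that is
good when no slot is dormant.

\begin{claim}\label{c:slots}
$D\le\OPT$.
\end{claim}

\begin{proof}
The number $D$ changes only in step~2. The slot obtained there is fresh, high
or heavy, so case (b) does not occur and the item belongs to the reduced
sequence. Consider the last such item, say a black one. After it is packed,
all $D$ active slots are black. Go back to the last moment between two items
at which no active slot was black. Since then, every black item of the reduced
sequence has increased the number of active black slots by one, and every
white one has decreased it by one. So the reduced sequence has discrepancy at
least $D$, and Lemma~\ref{l:reduced} applies.
\end{proof}

\begin{claim}\label{c:credit}
$A\le 2V+D-2\sum r$, where the sum is over the active slots.
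\end{claim}

\begin{proof}
We show that the quantity
\[
Q=\sum_{\text{bins in no slot}}(2\lambda-1)
 +\sum_{\text{all slots}}\bigl(\min\{2\lambda,1\}-2r\bigr)
\]
never decreases. This is clear for steps 1 and 2. In case (a) the credit can
grow only if $S$ is low, and then by at most $\min\{\lambda+x,1/2\}-\lambda$.
In case (b), $Q$ changes by $(2x-1)-(1-2r)\ge2(x+\lambda-1)>0$.

In case (c) we have $\mu<\min\{x,1/2\}$, and $Q$ changes by
$2(\min\{x,1/2\}-\mu)$ minus twice the increase of the credit. This is
non-negative, because $r\ge\mu$. In case (d), $Q$ changes by
$\min\{2x,1\}-\min\{2\mu,1\}\ge0$. Deleting a dormant slot replaces
$\min\{2\lambda,1\}-2r$ by $2\lambda-1$, which is no smaller since $r=1/2$ or
$r=1-\lambda$.

Now delete all dormant slots, for the analysis only. We still have $Q\ge0$,
and therefore
$2V-A=\sum_{\text{all bins}}(2\lambda-1)\ge\sum_{\text{active slots}}(2r-1)$.
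\end{proof}

The next two claims describe how the accounts change in step~4.

\begin{claim}\label{c:ordinary}
In cases (a), (b) and (c), the charge of $S$ increases by some $\Delta\ge0$,
and both accounts decrease by at least $\Delta$. In case (b), $\Delta=0$.
\end{claim}

\begin{proof}
The credit does not decrease, so $\Delta\ge0$. We have to show that
$K+\Phi(S)+h$ grows by at most $\varphi x$.

Let $S$ be heavy, so that $h$ does not change. In case (a) we have
$f(\lambda+x)-f(\lambda)\le\varphi x$. In case (c) the growth is
$1-f(\lambda)+f(x)=\varphi\mu+f(x)$. This is at most $\varphi x$, because
$\mu\le\min\{x,\sigma\}$ and $f(x)\le\varphi\cdot\max\{x-\sigma,0\}$.

For the other kinds put $E(t)=e(t)+\min\{t,\tau\}-\eps$. This function is
increasing, with slopes $3/2$ and $\varphi$. A low slot has $\Phi+h=E(r)$ and
a high slot has $\Phi+h=E(r)+1-\varphi\mu$. A heavy slot of level
$\lambda\ge1/2$ has $\Phi+h\le E(\lambda)$.
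\begin{compactitem}
\item In case (a) with $S$ low, the new value of $\Phi+h$ is at most
$E(\max\{r,\lambda+x\})\le E(r)+\varphi x$.
\item In case (a) with $S$ high, $\Phi+h$ grows by exactly $\varphi x$.
\item In case (c) with $S$ high, the new value is at most
$E(\max\{r,x\})\le E(r)+\varphi(x-\mu)$, as $\mu\le\min\{r,x\}$. Together with
the closed bin, the growth is at most
$1+\varphi(x-\mu)-(1-\varphi\mu)=\varphi x$.
\item In case (b) we have $r\ge\lambda>1-x\ge\tau$, so $\Delta=0$ and
$f(\lambda)=\eps$. The growth is
$1+\eps-e(r)=1-p(r)\le\varphi\mu<\varphi x$. \qedhere
\end{compactitem}
\end{proof}

\begin{claim}\label{c:collision}
Let $\Delta_{\mathrm b}$ and $\Delta_{\mathrm w}$ be the changes of $\Lb$ and
$\Lw$ in a collision of a black item, before the clean-up. Then
$\Delta_{\mathrm b}\le\eps$. In a simple collision $\Delta_{\mathrm w}\le-\eps$.
In a double collision $\Delta_{\mathrm w}\le2\tau$ and
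$\Delta_{\mathrm b}+\Delta_{\mathrm w}\le2\tau$.
\end{claim}

\begin{proof}
The potential of $S$ grows by $\xi=e(\mu)$ if $\mu<1/2$, and by $\xi=0$
otherwise. A fresh slot has potential $0$. Hence
\[
\Delta_{\mathrm b}=1-f(\lambda)+f(x)-\varphi x,\qquad
\Delta_{\mathrm w}=\begin{cases}
\xi+f(x)-\varphi x&\text{in a simple collision,}\\
\xi+1-\varphi x&\text{in a double collision.}
\end{cases}
\]

Suppose that $\mu<1/2$. We have
\[
f(\mu)+e(\mu)-\varphi\mu\le2\tau-1 .
\]
Indeed, equality holds for $\mu\ge\tau$, and for $\sigma<\mu<\tau$ the left
side is at most $\eps-\varphi\sigma=2\tau-1$. As $x>\mu$, we also have
$f(x)-\varphi x\le f(\mu)-\varphi\mu$. Since $1-f(\lambda)=\varphi\mu$, it
follows that $\Delta_{\mathrm b}\le f(\mu)\le\eps$. In a simple collision
$\Delta_{\mathrm w}\le2\tau-1<-\eps$, and in a double one
$\Delta_{\mathrm w}\le2\tau-f(\mu)$.

Suppose that $\mu\ge1/2$. Then $x>1/2$ and $\tau<\lambda\le1/2$, so
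$f(\lambda)=\eps$ and $f(x)-\varphi x=\tau-1$. Thus $\Delta_{\mathrm b}=\eps$.
In a simple collision $\Delta_{\mathrm w}=\tau-1<-\eps$, and in a double one
$\Delta_{\mathrm w}<1-\varphi/2=\eps$.
\end{proof}

We now show that the accounts stay bounded. The \textbf{main invariants} are
\begin{equation}\label{eq:main}
\Lb+\max\{W,Z,0\}\le2,\qquad \Lw+\max\{B,Z,0\}\le2 .
\end{equation}
They need the support of a \textbf{secondary invariant},
\begin{equation}\label{eq:secondary}
\Lb+\Lw+2Z\le2 ,
\end{equation}
which guarantees that the smaller account has a reserve. Note that
\eqref{eq:secondary} follows from~\eqref{eq:main} whenever $Z\le-1$.

\begin{claim}\label{c:invariants}
After every step, \eqref{eq:main} and \eqref{eq:secondary} hold, and $Z>-2$ if
some slot is dormant.
\end{claim}

\begin{proof}
The last statement holds because every operation that decreases $Z$ or
creates a dormant slot is followed by a clean-up. The invariants hold
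initially, when $Z=\tau$ and all the other quantities are zero. We check the
steps for a black item. Step~1 changes no charge and does not increase the
accounts, as $\varphi x>1$ for an item set aside there.

\medskip

\textit{Step 2, activating a dormant slot.}
Let the slot have charge $h>0$ and potential $\Phi$. We have $1-\Phi\ge2h$.
Indeed, for a heavy slot $1-\Phi\ge1-p(1-\tau)=1-\tau>\tau=2h$, and for a high
slot
\[
1-\Phi=\varphi r-e(r)=(\varphi-1/2)\min\{r,\tau\}\ge\min\{r,\tau\}\ge2h .
\]
So $\Lb$ drops by at least $2h$, while $W$ and $Z$ grow by $h$. This preserves
the first main invariant and~\eqref{eq:secondary}. The second main invariant
is unaffected, since $\Lw$ and $B$ do not change and $Z$ stays negative.

\medskip

\textit{Step 2, creating a fresh slot.}
The accounts do not change, and $W$ and $Z$ drop by $\eps$. Suppose that the
clean-up deletes something. Then $Z\le-2$ now, so $Z\le-1$ held before, and
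hence no white slot is dormant. After the clean-up both accounts are therefore
equal to the old value of $\Lw$, which is at most $2$. As $W=-\eps$ and
$B=Z-\eps<0$, the invariants hold.

\medskip

\textit{Step 4, cases (a), (b) and (c).}
By Claim~\ref{c:ordinary}, $Z$ grows by $\Delta$ and both accounts drop by at
least $\Delta$. This preserves~\eqref{eq:secondary} and settles case (b). In the
other two cases, $S$ leaves the white slots with a charge $h$ and joins the
black ones with the charge $h+\Delta$. The new values are
\[
W'=W-h,\qquad B'=B+h+\Delta,\qquad Z'=Z+\Delta .
\]
It suffices to show that neither maximum in~\eqref{eq:main} grows by more than
$\Delta$.
\begin{compactitem}
\item Let $h>0$. By step~3, either $W\ge-\eps$ or all active white slots have
positive charge. In both cases $W'\ge-\tau$, which means that $B'\le Z'$. Also
$W'<W$.
\item Let $h\le0$ and $x\le\sigma$. By step~3, either $W<-\eps$ or no active
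white slot has positive charge. In both cases $W'\le0$. Also $B'\le B+\Delta$.
\item Let $h\le0$ and $x>\sigma$. Then $S$ is low with $\lambda\le\eps$, so $x$
fits. The new credit exceeds $\sigma>\eps$, hence $h+\Delta>0$. Thus
$W'\le W+\Delta$ and $B'\le B+\Delta$.
\end{compactitem}

\medskip

\textit{Step 4, case (d), before the clean-up.}
Here $x>\sigma$ and $S$ has charge $\eps$, so all active white slots have
positive charge. Therefore $W'=W-\eps\ge0$ and $B'\le Z'$. By
Claim~\ref{c:collision}, $\Lb+W$ does not increase, so $\Lb'\le\Lb'+W'\le2$. It
remains to verify~\eqref{eq:secondary} and the two inequalities
\[
\Lb'+Z'\le2,\qquad \Lw'+\max\{Z',0\}\le2 .
\]

In a simple collision $Z'=Z$, the account $\Lw$ drops, and $\Lb+\Lw$ does not
increase. This gives~\eqref{eq:secondary} and the second inequality. The first
one is clear if $Z\le0$. If $Z>0$, then $\Lb\le\Lw$ because the collision is
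simple. Then \eqref{eq:secondary} gives $\Lb+Z\le1$, and so
$\Lb'+Z'\le1+\eps$.

In a double collision $Z'=Z-\tau$. Now~\eqref{eq:secondary} is preserved
because $\Delta_{\mathrm b}+\Delta_{\mathrm w}\le2\tau$, and $\Lb+Z$ drops. Since
$\Lw<\Lb$, we had $\Lw+Z\le1$ by~\eqref{eq:secondary}. As $Z>0$, we get
$\Lw'+\max\{Z',0\}\le\Lw+2\tau+Z\le2$.

\medskip

\textit{The clean-up after a collision.}
If $Z'\le-2$, the collision was simple and $Z=Z'$. So no slot was dormant
before it, and the white slot $S$ is the only one deleted. Both accounts become
equal to $\Lb'$. The first main invariant is unchanged. It implies the second
one, because $B'\le Z'<0$, and \eqref{eq:secondary} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Consider the end of the input. We have $V\le\OPT$, and $D\le\OPT$ by
Claim~\ref{c:slots}.

If no slot is dormant, then $A=K+D$. Potentials are non-negative, so
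\eqref{eq:main} gives $K-\varphi V\le\Lb\le2$. Thus
$A\le D+\varphi V+2\le(1+\varphi)\cdot\OPT+2$.

If some slot is dormant, then $Z>-2$. The credits of the active slots
therefore sum to at least $\eps D+B+W>\eps D-2-\tau$. By Claim~\ref{c:credit},
\[
A\le2V+(1-\tau)D+4+2\tau\le(3-\tau)\cdot\OPT+5=(1+\varphi)\cdot\OPT+5 .
\qedhere
\]
\end{proof}

\section*{Conclusions and Open Problems}

For deterministic algorithms and arbitrary sizes, a third color strictly
increases the optimal asymptotic ratio. Together with the results
of~\cite{de,bsv}, our bounds give
\[
2\le R_2\le2.619\qquad\text{and}\qquad 2.642\le R_k\le3.5\quad(k\ge3).
\]
The exact values remain open. For two colors, Corollary~\ref{c:extreme} shows
that a lower bound above $2$ must use sizes bounded away from both $0$ and $1$.

Our lower bound needs only three colors, and we do not know whether further
colors make the problem harder still. It also relies on sizes chosen in
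response to the algorithm, so it would be interesting to know whether the
separation holds for randomized algorithms.

\end{document}
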